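\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Virtually free pro-$p$ groups with finite centralizers of torsion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herfort and Zalesskii proved that a finitely generated virtually free pro-$p$ group in which non-trivial torsion elements have finite centralizers splits as a free pro-$p$ product of finite groups and a free pro-$p$ group. We derive this from the basic properties of $H^1$ and $H^2$.
\end{abstract}

\section{Introduction}

This note gives a short, self-contained proof of the following theorem of W.\,Herfort and P.\,A.\,Zalesskii \cite{HZ08}.

\begin{theorem}\label{main}
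Suppose that $G$ is a finitely generated virtually free pro-$p$ group in which each non-trivial element of finite order has finite centralizer. Then
$$G=K_1\amalg\dots\amalg K_m\amalg F_0,$$
a free pro-$p$ product of finite subgroups $K_j$ and a free pro-$p$ subgroup $F_0$.
\end{theorem}

The torsion-free case is due to J.-P.\,Serre \cite{Se65}, and the case of a free subgroup of index $2$ to D.\,Haran \cite{Ha93}. C.\,Scheiderer \cite{Sch99} described all finitely generated pro-$p$ groups with a free subgroup of index $p$. The proof in \cite{HZ08}, with details added in \cite{HZ12}, combines Scheiderer's result with A.\,Weiss' theorem on permutation lattices, an HNN-embedding, pro-$p$ trees and the Kurosh subgroup theorem. Theorem \ref{main} also follows from the general structure theorem of \cite{HZ13}, and it has been extended to infinitely generated groups in \cite{MZ,Za}; the last two papers again rest on HNN-embeddings and on versions of Weiss' theorem. We use none of these results, not even Serre's.

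Our proof looks at one module: the locally constant functions on $\bigsqcup_jG/K_j$ modulo the constants, where the $K_j$ represent the conjugacy classes of maximal finite subgroups. If its first cohomology group vanishes, then $G$ has the generators and relations of the expected free product. The centralizer condition makes this module acyclic for every finite subgroup, and the passage from finite subgroups to $G$ is provided by the next statement, which we prove in Section 3.

\begin{theorem}\label{vanish}
Let $G$ be a finitely generated pro-$p$ group, $F$ an open normal free pro-$p$ subgroup, and $M$ a discrete $\F[G]$-module. Suppose that $H^1(F,M)=0$, and that $H^1(L,M)=H^2(L,M)=0$ for every finite subgroup $L$ of $G$. Then $H^1(G,M)=0$.
\end{theorem}

The ingredients are classical, and the contribution of this note is to combine them into a direct argument. Closest in method is \cite{Sch99}, which is also cohomological but relies on the profinite Brown theorem of \cite{Sch96}. Theorem \ref{vanish} is an elementary substitute for that machinery. Its proof is a variant of Serre's product construction for groups of finite virtual cohomological dimension \cite{Se71}, of which profinite versions were given by Haran \cite{Ha90} and P.\,Symonds \cite{Sy}. Measuring cohomology relative to the torsion is the idea of \cite{Ha93} for $p=2$; see \cite{Wi} for the general relative theory. Our last step is the standard cohomological test for free products, cf.\ \cite[Chapter IV]{NSW}.

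Subgroups are closed, maps are continuous, modules are discrete $\F$-vector spaces, and tensor products are over $\F$ with the diagonal action. We put $H^i(G)=H^i(G,\F)$. A \emph{$G$-space} is a profinite space $Z$ with a continuous left action of $G$. The module of locally constant functions $Z\to M$ is denoted by $C(Z,M)$; thus $C(Z,M)=C(Z)\otimes M$, where $C(Z)=C(Z,\F)$. All the cohomology we need is in \cite[Chapter I, \S\S2--4]{GC}.

\section{Preliminary results}

For a $G$-space $Z$ and a point $z\in Z$, restriction to the stabilizer $G_z$ followed by evaluation at $z$ gives a map
$$e_z\colon H^i(G,C(Z,M))\longrightarrow H^i(G_z,M).$$
Shapiro's lemma says that $e_z$ is an isomorphism when $Z$ is a single orbit. We need the following standard consequence.

\begin{lemma}\label{local}
A class $c\in H^i(G,C(Z,M))$ with $e_z(c)=0$ for all $z\in Z$ is zero.
\end{lemma}

\begin{proof}
By Shapiro's lemma $c$ restricts to zero on each orbit $O$. Since $Z/G$ is profinite, $O$ is the intersection of the invariant clopen sets $W$ containing it, and $C(O,M)=\varinjlim C(W,M)$. Cohomology commutes with direct limits, so $c$ restricts to zero on some such $W$. Finitely many of these sets cover $Z$. Removing from each its predecessors, we obtain a partition of $Z$ into invariant clopen sets $W_j$ on which $c$ vanishes. As $C(Z,M)=\bigoplus_jC(W_j,M)$, we get $c=0$.
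\end{proof}

The next lemma is dual to the familiar freeness of the augmentation ideal of a free pro-$p$ group.

\begin{lemma}\label{fox}
Let $F\le G$ be a free pro-$p$ subgroup with finite basis $B$, and let $q=gF$ be a coset. The formula $(\delta f)(x,b)=f(xb)-f(x)$ defines an isomorphism of vector spaces $\delta\colon C(q)/\F\to C(q\times B)$.
\end{lemma}

\begin{proof}
After a left translation we may take $q=F$. Let $F$ act on $C(F)$ by $(uf)(x)=f(xu)$, so that $\delta f=(bf-f)_{b\in B}$. Since $B$ generates $F$, only the constants are killed by $\delta$. Any family $(f_b)_{b\in B}$ in $C(F)$ lies in a finite submodule $M$, and $b\mapsto(f_b,b)$ extends to a homomorphism $F\to M\rtimes F$. Its first component is a $1$-cocycle taking the value $f_b$ at $b$. By Shapiro's lemma $H^1(F,C(F))=0$, so there is $f\in C(F)$ with $f_b=bf-f$ for all $b$.
\end{proof}

From now on $G$ is a finitely generated virtually free pro-$p$ group and $F$ is an open normal free pro-$p$ subgroup. Then $F$ is torsion-free and has a finite basis $B$. Put $Q=G/F$ and $n=|Q|$. Finite subgroups of $G$ embed in $Q$, so each lies in a maximal one. The following observation, with the argument we recall here, is from \cite{HZ08}.

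\begin{lemma}\label{max}
If $G$ is as in Theorem \ref{main}, then each non-trivial finite subgroup lies in exactly one maximal finite subgroup $K$, and $N_G(K)=K$.
\end{lemma}

\begin{proof}
A non-trivial finite subgroup has finite centralizer and finite automorphism group, hence finite normalizer. This gives $N_G(K)=K$. If uniqueness fails, choose maximal finite subgroups $K_1\ne K_2$ with $L=K_1\cap K_2\neq1$ of the largest possible order, and let $K_3$ be a maximal finite subgroup containing $N_G(L)$. For $j=1,2$, the group $L$ is a proper subgroup of the finite $p$-group $K_j$, so $L<N_{K_j}(L)\le K_j\cap K_3$. The choice of $L$ forces $K_1=K_3=K_2$, a contradiction.
\end{proof}

\section{Transversal embedding}

Let $Y=\prod_{q\in Q}q$ be the space of all transversals of $F$ in $G$. For $1\le j\le n$ let
$$Y_j=\bigsqcup_{S\subseteq Q,\ |S|=j}\ \prod_{q\in S}(q\times B).$$
A point of $Y_j$ is thus a set $\{(x_1,b_1),\dots,(x_j,b_j)\}\subseteq G\times B$ whose first entries lie in distinct cosets of $F$. Left multiplication on transversals, and on the entries $x_1,\dots,x_j$, makes $Y$ and the $Y_j$ into $G$-spaces. The subgroup $F$ maps every coset $q$ to itself and acts freely on it. Hence all stabilizers in $Y$ and in the $Y_j$ meet $F$ trivially, and so they are finite.

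We embed $\F$ in $C(Y)$ as the constants and describe the cokernel.

\begin{lemma}\label{filtration}
There are $G$-submodules $\F=D_0\le D_1\le\dots\le D_n=C(Y)$ with $D_j/D_{j-1}\cong C(Y_j)$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
Let $D_j$ be the span of the functions on $Y$ that depend on at most $j$ coordinates. It is a submodule. We have $C(Y)=\bigotimes_{q\in Q}C(q)$, and a product of $j$ functions of one coordinate each lies in $D_{j-1}$ if one factor is constant. Therefore multiplication of functions induces a map
\begin{equation}\label{graded}
\bigoplus_{|S|=j}\ \bigotimes_{q\in S}\bigl(C(q)/\F\bigr)\longrightarrow D_j/D_{j-1}.
\end{equation}
It is $G$-equivariant, where $g\in G$ acts on the left-hand side through the translations $C(q)\to C(gq)$. To see that it is bijective, choose vector space decompositions $C(q)=\F\oplus V_q$. Expanding the tensor product gives
$$C(Y)=\bigoplus_{S\subseteq Q}\ \bigotimes_{q\in S}V_q,$$
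and $D_j$ is the sum of the terms with $|S|\le j$, whence the assertion.

Finally, the isomorphisms $\delta$ of Lemma \ref{fox} commute with left translations. So they identify the left-hand side of \eqref{graded}, as a $G$-module, with
$$\bigoplus_{|S|=j}\ \bigotimes_{q\in S}C(q\times B)=C(Y_j).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
All stabilizers in $Y$ and in the $Y_j$ being finite, Lemma \ref{local} gives
$$H^2(G,C(Y)\otimes M)=0\quad\text{and}\quad H^1(G,C(Y_j)\otimes M)=0\quad(1\le j\le n).$$
By Lemma \ref{filtration}, the second equality implies $H^1(G,(C(Y)/\F)\otimes M)=0$. The exact sequence
$$H^1(G,(C(Y)/\F)\otimes M)\longrightarrow H^2(G,M)\longrightarrow H^2(G,C(Y)\otimes M)$$
now shows that $H^2(G,M)=0$.

Let $I$ be the kernel of the surjection $C(Q)\to\F$ that sums the values of a function. Since $Q$ is a finite $p$-group, $I$ has a finite series of submodules with factors $\F$, and hence $H^2(G,I\otimes M)=0$. In the exact sequence
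$$H^1(G,C(Q)\otimes M)\longrightarrow H^1(G,M)\longrightarrow H^2(G,I\otimes M)$$
the first term is $H^1(F,M)=0$, by Shapiro's lemma. Thus $H^1(G,M)=0$.
\end{proof}

\section{Proof of the main result}

We shall apply the following proposition twice: first to count the finite subgroups, and then to split them off.

\begin{proposition}\label{key}
Let $G$ be a finitely generated virtually free pro-$p$ group and $X$ a non-empty $G$-space with finite stabilizers. Suppose that each non-trivial finite subgroup of $G$ fixes exactly one point of $X$. Then the map $H^i(G)\to H^i(G,C(X))$ is surjective for $i=1$ and injective for $i=2$.
\end{proposition}

\begin{proof}
Put $M=C(X)/\F$. By the long exact sequence it suffices to prove that $H^1(G,M)=0$. We check the hypotheses of Theorem \ref{vanish}.

The torsion-free group $F$ acts freely on $X$, so $H^1(F,C(X))=0$ by Lemma \ref{local}. Also $H^2(F)=0$, since $F$ is free pro-$p$. Hence $H^1(F,M)=0$.

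Let $L\ne1$ be a finite subgroup, $x_0$ its fixed point, and $i\ge1$. As an $L$-module, $C(X)=\F\oplus M_0$, where $M_0\cong M$ consists of the functions vanishing at $x_0$. Take $c\in H^i(L,M_0)\subseteq H^i(L,C(X))$. Clearly $e_{x_0}(c)=0$. For $x\neq x_0$ the stabilizer $L_x$ fixes both $x$ and $x_0$, so it is trivial and $e_x(c)=0$. Lemma \ref{local} gives $c=0$. Thus $H^i(L,M)=0$, as required.
\end{proof}

\begin{lemma}\label{finite}
If $G$ is as in Theorem \ref{main}, then its maximal finite subgroups fall into finitely many conjugacy classes.
\end{lemma}

\begin{proof}
By Lemma \ref{max}, a non-trivial maximal finite subgroup is determined by any one of its elements of order $p$. Since $Q$ is finite, it is enough to show, for each $t\in G$ of order $p$, that the closed set
$$X=\{s\in tF\mid s^p=1\}$$
consists of finitely many orbits under conjugation by $U=F\gp t$.

Every non-trivial finite subgroup of $U$ maps isomorphically onto $U/F$, so it equals $\gp s$ for a unique $s\in X$. The stabilizer $C_U(s)$ of a point $s\in X$ is finite, hence equal to $\gp s$. It follows that $\gp s$ fixes $s$ and no other point of $X$. By Proposition \ref{key}, applied to $U$,
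$$\dim H^1(U,C(X))\le\dim H^1(U)<\infty.$$

If there are at least $r$ orbits, then $X$ can be partitioned into non-empty invariant clopen sets $W_1,\dots,W_r$. Let $\chi\colon U\to\F$ be a homomorphism with kernel $F$. Its image in $H^1(U,C(W_j))$ is non-zero, because for $s\in W_j$ the map $e_s$ sends this image to $\chi|_{\gp s}\ne0$. As $C(X)=\bigoplus_jC(W_j)$, we conclude that $r\le\dim H^1(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{finite} we may choose representatives $K_1,\dots,K_m$ of the conjugacy classes of maximal finite subgroups. (If $G$ is torsion-free, then $m=1$ and $K_1=1$.) Put $X=\bigsqcup_{j=1}^mG/K_j$. A subgroup fixes $gK_j$ precisely when it lies in $gK_jg^{-1}$, so by Lemma \ref{max} each non-trivial finite subgroup fixes exactly one point of $X$. Proposition \ref{key} and Shapiro's lemma show that the restriction map
$$\rho_i\colon H^i(G)\longrightarrow\bigoplus_{j=1}^mH^i(K_j)$$
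is surjective for $i=1$ and injective for $i=2$.

Dualizing $\rho_1$, we see that $\bigoplus_jK_j/\Phi(K_j)$ embeds in the Frattini quotient $G/\Phi(G)$. Choose $g_1,\dots,g_d\in G$ that map to a basis of a complement. Let $F_0$ be free pro-$p$ of rank $d$, and let
$$\pi\colon P=K_1\amalg\dots\amalg K_m\amalg F_0\longrightarrow G$$
be the homomorphism that is the inclusion on each $K_j$ and sends a basis of $F_0$ to $g_1,\dots,g_d$. It induces an isomorphism of Frattini quotients, and so it is surjective. With $R=\ker\pi$ we have the five-term exact sequence
$$0\longrightarrow H^1(G)\longrightarrow H^1(P)\longrightarrow H^1(R)^P\longrightarrow H^2(G)\longrightarrow H^2(P).$$
The map $H^1(G)\to H^1(P)$ is bijective by construction. The map $H^2(G)\to H^2(P)$ is injective, because $\rho_2$ factors through it. Hence $H^1(R)^P=0$. A pro-$p$ group has a non-zero fixed vector in every non-zero module, so $H^1(R)=0$, that is, $R=1$. Therefore $\pi$ is an isomorphism.
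\end{proof}

\section{An example}

In Proposition \ref{key} one cannot replace ``exactly one point'' by ``at least one point''. Take $G=\mathbb Z_p\times C_p$ and $X=G/C_p$. The stabilizers are finite, and the only non-trivial finite subgroup fixes all of $X$. Here $H^2(G)$ has dimension $2$, whereas $H^2(G,C(X))=H^2(C_p)$ has dimension $1$, so injectivity fails.

Uniqueness of the fixed point is also what is lost outside the class of pro-$p$ groups. In the profinite amalgam $S_3\amalg_{C_2}S_3$, shown in \cite[Section 5]{HZ08} to satisfy the centralizer condition without having a finite free factor, two maximal finite subgroups share an involution. The proof of Lemma \ref{max} does not apply there, because $C_2$ is its own normalizer in $S_3$.

\end{document}
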